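# Sharp asymptotics for arbitrary de Bruijn triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapiro, Shapiro and Vainshtein found the limiting distribution of the last entry of a permutation with a periodic up-down sequence. We remove the periodicity assumption and obtain error terms of optimal order. For periodic sequences we give a formula for every entry of the de Bruijn triangle with exponentially small relative error, and a sharp universal spectral gap. The main new ingredient is a correlation inequality: in any up-down sequence, each interior run of length $k$ contributes a damping factor $1/\max(3,k+1)$. The constant 3 is best possible.

## 1. Introduction

### Notation

A permutation $\sigma$ of $\{1,\dots,n\}$ has the up-down word $w=w_1\cdots w_N$, where $N=n-1$, and $w_i=1$ if $\sigma_i<\sigma_{i+1}$ and $w_i=0$ otherwise. Let $\beta(w)$ count the permutations with word $w$, and let $\sharp(w,j)$ count those with $\sigma_n=j$. De Bruijn's recurrence [dB] is
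$$\sharp(w1,j)=\sum_{i<j}\sharp(w,i),\qquad \sharp(w0,j)=\sum_{i\ge j}\sharp(w,i).\tag{1}$$
The rows $\sharp(w,\cdot)$ for the prefixes $w$ of an infinite word form its *de Bruijn triangle*. We normalize each row to have mean 1:
$$b_j(w)=\frac{n\,\sharp(w,j+1)}{\beta(w)},\qquad 0\le j\le N.$$

We use the standard continuous model [ELR, BHR]. Let $(X_1,\dots,X_n)$ be uniform on the set of points of $[0,1]^n$ with up-down word $w$. Put
$$S_1f(x)=\int_0^xf,\qquad S_0f(x)=\int_x^1f,\qquad S_w=S_{w_N}\cdots S_{w_1}.$$
Then $Z(w):=\int_0^1S_w1=\beta(w)/n!$, and $X_n$ has density $u_w:=S_w1/Z(w)$.

A *run* is a maximal block of equal letters. All runs of a word except the first and last are *interior*. We write
$$\gamma(k)=\frac1{\max(3,k+1)},\qquad H_{N,j}(u)=\sum_{i=0}^j\frac{u^{(i)}(0)}{i!}\,\frac{(j)_i}{(N)_i},$$
where $(j)_i=j(j-1)\cdots(j-i+1)$.

### Previous results

The main asymptotic theorem of Shapiro, Shapiro and Vainshtein [SSV, Theorem 2] concerns the prefixes of a periodic word. It states that, as $n\to\infty$ in a fixed residue class and $j/n\to t$,
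$$\sharp(w,j)\,\lambda^n/(n-1)!\longrightarrow c\,u(t).\tag{2}$$
Here $u$ is the first eigenfunction of a two-point boundary problem. No rate is given.

For alternating words more is known. The sine law of Simons and Yao comes with correction terms (see the account in [SSV]). Pan, Qiu, Wang and Wang [PQWW] give the exact mean and variance of an end entry.

For the totals $\beta(w)$, Bender, Helton and Richmond [BHR] treated nearly periodic words and showed how to compute the constants. Related spectral results are in [EKP, L]. It was conjectured in [BHR] that the two ends of a long word are asymptotically independent. Tarrago [T] proved this for arbitrary words: the joint density of the two ends approaches the product of the marginals uniformly when the end runs are bounded. He also proved asymptotic independence of distant entries in the Lévy–Prokhorov metric. Both theorems are stated without a rate.

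### New results

The first theorem extends (2) to arbitrary words.

**Theorem 1.** *Let $\omega$ be a left-infinite word with infinitely many runs, of lengths $k_1,k_2,\dots$ counted from the right. Along the suffixes $v$ of $\omega$, the densities $u_v$ converge uniformly to a probability density $u_\omega$.*

*Let $w$ be any word of length $N$ whose last $r\ge4$ runs are the last $r$ runs of $\omega$. Put $\theta_r=\gamma(k_2)\cdots\gamma(k_r)\le3^{1-r}$. Then:*

*(a) $|u_w/u_\omega-1|\le41\,\theta_r$ on $(0,1)$.*

*(b) For $0\le j\le N$,*
$$|b_j(w)-u_\omega(j/N)|\le\frac{(\max(k_1,k_2)+1)^2}{N}+41(k_1+1)\,\theta_r.$$

*(c) If all runs of $w$ and $\omega$ have length at most $L$, and $w$ ends in 1, then for $0\le j\le N$,*
$$|b_j(w)-H_{N,j}(u_\omega)|\le C_L\,\theta_r\,b_j(w),$$
*where $C_L$ depends only on $L$.*

The assumption on the last letter is harmless, since complementing $w$ reverses its row.

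Every word $w$ with at least four runs consists of the last $r$ runs of some $\omega$. For any such $\omega$ we have $\theta_r\le1/(N-k_1+1)\le k_1/N$. The error in (b) is then at most $42(\max(k_1,k_2)+1)^2/N$, however long the other runs are.

Now let $p$ be a word of length $m$ containing both letters, with $z$ zeros. Suppose that $p$, read cyclically, has $R$ runs. Put
$$\Theta=\prod\max(3,k+1)\ \ge\ 3^R,$$
the product being over the lengths $k$ of these runs. Fix $0\le a<m$, and let $p'=p_{a+1}\cdots p_mp_1\cdots p_a$. The boundary problem of [SSV] is
$$u^{(m)}=(-1)^z\Lambda u,\qquad u^{(i)}(1-p'_{m-i})=0\quad(0\le i<m).\tag{3}$$

**Theorem 2.** *The density $u=u_{\cdots p'p'}$ solves (3) with $\Lambda=\lambda^m$ for some $\lambda>0$.*

*(a) Every other eigenvalue of (3) satisfies $|\Lambda|\ge\Theta\lambda^m\ge3^R\lambda^m$.*

*(b) Let $w$ be the prefix of $ppp\cdots$ of length $N=n-1\equiv a\pmod m$, and assume that it ends in 1. As $n\to\infty$, uniformly in $0\le j\le N$,*
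$$\sharp(w,j+1)=C\,(n-1)!\,\lambda^{-n}\,H_{N,j}(u)\,\bigl(1+O(\Theta^{-n/m})\bigr).$$
*Here $C=\lambda^{a+1}\langle S_{p_1\cdots p_a}1,u^*\rangle/\langle u,u^*\rangle$, where $u^*$ is the positive eigenfunction of the adjoint $S_{p'}^*$.*

*(c) With $x=j/N$, the quantity $H_{N,j}(u)$ has a complete asymptotic expansion in powers of $1/N$, uniform in $j$. It begins*
$$H_{N,j}(u)=u(x)-\frac{x(1-x)}{2N}u''(x)+O(N^{-2}).$$

The leading term of (b) and (c) is (2).

Both theorems rest on a quantitative form of asymptotic independence. The *maximal correlation* $\rho(Y,Y')$ is the supremum of the correlations between square-integrable functions of $Y$ and of $Y'$. Write $\rho(w)=\rho(X_1,X_n)$. Let $\theta(v)$ be the product of $\gamma(k)$ over the lengths $k$ of the interior runs of $v$.

**Theorem 3.** *(a) If $w$ has at least two runs, and its end runs have lengths $k$ and $k'$, then*
$$\rho(w)\le\frac{\theta(w)}{(k+1)(k'+1)}.$$
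*If $w$ is a single run, then $\rho(w)=1/n$. In particular, $\rho(w)\le1/n$ for every word.*

*(b) Let $i<j$, and suppose that the interior runs of $v=w_i\cdots w_{j-1}$ contain at least three letters in total. Then the joint density $f_{ij}$ of $(X_i,X_j)$ and its marginals satisfy*
$$\left|\frac{f_{ij}(y,x)}{f_i(y)f_j(x)}-1\right|\le41\,\theta(v)\qquad(0<x,y<1).$$

If $v$ has $s$ interior runs containing $t$ letters, then $\theta(v)\le\min(3^{-s},1/(t+1))$. So (b) gives the rate $O(\min(3^{-s},1/n))$ in the Bender–Helton–Richmond conjecture.

Section 8 shows that the base 3, the order $1/n$ just mentioned, and the order $1/N$ in Theorem 1(b) cannot be improved. We do not claim that the bounds are attained for each individual word. The alternating case of Theorem 2, where the spectrum is explicit, is essentially classical.

## 2. Preliminaries

We use three standard facts.

**Total positivity** [Ka]. A nonnegative kernel $K$ is TP$_2$ if $K(x,y)K(x',y')\ge K(x,y')K(x',y)$ whenever $x<x'$ and $y<y'$. It is RR$_2$ if the reverse inequality holds. Composing two kernels of the same type gives a TP$_2$ kernel, and composing opposite types gives an RR$_2$ kernel. If $f>0$ and $g/f$ is monotone, then $Kg/Kf$ is monotone, in the same direction when $K$ is TP$_2$. The kernels of $S_0$ and $S_1$ are TP$_2$.

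**Log-concavity.** Marginals of the uniform law on a convex body are log-concave. In particular, the polynomial $S_w1$ is positive and log-concave on $(0,1)$.

**Maximal correlation.** The number $\rho(Y,Y')$ is the norm of $h\mapsto E[h(Y)\mid Y']$ on mean-zero functions in $L^2$. It is therefore submultiplicative along Markov chains. The sequence $X_1,\dots,X_n$ is a Markov chain, since its density is a product of nearest-neighbour factors.

For a bounded kernel $K$ and finite measures $\mu,\nu$ on $[0,1]$, let $s_1(K;\mu,\nu)\ge s_2(K;\mu,\nu)\ge\cdots$ be the singular values of
$$f\mapsto Kf=\int K(\cdot,y)f(y)\,d\nu(y),\qquad L^2(\nu)\to L^2(\mu).$$
The ratio $s_2/s_1$ is unchanged if $\mu$ or $\nu$ is multiplied by a positive constant.

Let $Tf(x)=\int_0^{1-x}f$, and let $T_\ell$ be the kernel of $T^\ell$. It is symmetric and is TP$_2$ or RR$_2$. As in [E], $T$ has the orthonormal eigenbasis
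$$\varphi_i(x)=\sqrt2\cos\frac{i\pi x}2,\qquad T\varphi_i=\frac2{\pi i}\varphi_i,\qquad i\in I=\{1,-3,5,-7,\dots\}.\tag{4}$$

## 3. A singular value inequality

Let $U_t$ be the uniform law on $[0,t]$, with $U_0=\delta_0$. Let $\mathcal M$ be the set of mixtures $\int U_t\,d\alpha(t)$, where $\alpha$ is a probability measure on $[0,1]$. This set is convex and weakly compact, and it contains every probability measure with a nonincreasing density. Let $\mathcal M_0$ consist of the mixtures of $U_0$ and $U_1$.

**Proposition 4.** *For all $\ell\ge1$ and $\mu,\nu\in\mathcal M$,*
$$s_2(T_\ell;\mu,\nu)\le3^{-\ell}s_1(T_\ell;\mu,\nu).$$

By (4), equality holds for Lebesgue measure. We need the inequality without any constant factor, because it will be applied to an unbounded number of blocks. Step 1 adapts the method of first variation and sign changes used for eigenvalue ratios and gaps in [Ke, AB].

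*Proof.* **Step 1: extremal measures.** Let $K$ be positive and real-analytic on $[0,1]^2$, and TP$_2$ or RR$_2$. We show that the maximum of $s_2/s_1$ over $\mathcal M^2$ is attained in $\mathcal M_0^2$.

The singular values are those of the kernel $K(q_\mu(s),q_\nu(t))$ with respect to Lebesgue measure, where $q_\mu,q_\nu$ are the quantile functions. Weak convergence gives almost everywhere convergence of quantile functions, and hence Hilbert–Schmidt convergence. So $s_2/s_1$ is continuous and has a maximizer $(\mu,\nu)$. We may assume that $s_2>0$ there.

Define $A_\mu$ on $L^2(\nu)$ by $\langle A_\mu f,f\rangle=\int(Kf)^2d\mu$. Its eigenvalues are the $s_i^2$, and its kernel is positive and TP$_2$. By the Perron–Jentzsch theorem, $s_1^2$ is simple and has a positive unit eigenfunction $f_1$.

The operator $h\mapsto A_\mu(f_1h)/f_1$ is positive semidefinite on $L^2(f_1^2\nu)$, and it preserves the cone of nondecreasing functions of mean zero. This cone spans a dense subspace of the mean-zero functions. So some element of the cone has a nonzero projection on the eigenspace of $s_2^2$. By power iteration, that projection also lies in the cone. We obtain a unit eigenfunction $f_2$ of $A_\mu$, with eigenvalue $s_2^2$, such that $f_2/f_1$ is nondecreasing.

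The functions $v_i=Kf_i/s_i$, $i=1,2$, are analytic on $[0,1]$ and orthonormal in $L^2(\mu)$, and $v_1>0$. The ratio $h=v_2/v_1$ is monotone and takes both signs. Being analytic, it is strictly monotone.

Take $\mu'\in\mathcal M$ and replace $\mu$ by $\mu+\eta\mu'$, with $\eta\downarrow0$. The operator becomes $A_\mu+\eta A_{\mu'}$. Its largest eigenvalue is
$$s_1^2\Bigl(1+\eta\int v_1^2\,d\mu'\Bigr)+o(\eta).$$
The sum of its two largest eigenvalues is at least its trace on the span of $f_1,f_2$. Hence its second eigenvalue is at least
$$s_2^2\Bigl(1+\eta\int v_2^2\,d\mu'\Bigr)+o(\eta).$$
Maximality, applied with $\mu'=U_t$, gives
$$W(t):=\int(h^2-1)v_1^2\,dU_t\le0\qquad(0\le t\le1).$$

In particular, $|h(0)|\le1$. Since $h$ is strictly monotone and changes sign, there is $x_0\in(0,1]$ with $h^2<1$ on $(0,x_0)$ and $h^2>1$ on $(x_0,1]$. Thus $tW(t)=\int_0^t(h^2-1)v_1^2\,dx$ decreases strictly from 0 on $[0,x_0]$, and increases strictly to $W(1)\le0$ on $[x_0,1]$. Therefore $W<0$ on $(0,1)$.

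Write $\mu=\int U_t\,d\alpha(t)$. Then $\int W\,d\alpha=\int(v_2^2-v_1^2)\,d\mu=0$, so $\alpha$ is carried by $\{0,1\}$. Thus $\mu\in\mathcal M_0$, and by symmetry $\nu\in\mathcal M_0$.

**Step 2: smoothing.** Put
$$G_\varepsilon(x,y)=\frac{e^{-(x-y)^2/\varepsilon}}{\int_0^1e^{-(x-t)^2/\varepsilon}dt},\qquad K^\varepsilon(x,y)=\int_0^1\!\!\int_0^1G_\varepsilon(x,x')\,T_\ell(x',y')\,G_\varepsilon(y,y')\,dx'dy'.$$
The kernel $G_\varepsilon$ is TP$_2$, so Step 1 applies to $K^\varepsilon$.

As $\varepsilon\to0$, $K^\varepsilon\to T_\ell$ boundedly and pointwise off the line $x+y=1$. This line is null for every $\mu\otimes\nu$ with $\mu,\nu\in\mathcal M$. So the singular values converge for each such pair. They converge uniformly on $\mathcal M_0^2$, because every measure in $\mathcal M_0$ is at most $\delta_0+dx$. Also $s_1(T_\ell;\mu,\nu)$ is bounded away from 0 on $\mathcal M^2$, because $T_\ell$ is bounded away from 0 on $[0,1/4]^2$.

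It therefore suffices to prove the proposition on $\mathcal M_0^2$. By scaling and continuity we may take
$$\mu=dx+c\,\delta_0,\qquad\nu=dx+c'\delta_0,\qquad c,c'>0.$$
For a symmetric kernel $K$, a number $s>0$ is then a singular value exactly when the system
$$\begin{aligned}s\,f(x)&=\int_0^1K(x,y)g(y)\,dy+c'K(x,0)g(0),\\ s\,g(x)&=\int_0^1K(x,y)f(y)\,dy+c\,K(x,0)f(0)\end{aligned}\tag{5}$$
has a nonzero solution.

**Step 3: $\ell=1$.** Take $K=T_1$, and put $\kappa=1/s$ and $\tilde g(x)=g(1-x)$. With boundary values taken as limits, (5) becomes
$$f'=-\kappa\tilde g,\qquad\tilde g'=\kappa f,\qquad\tilde g(0)=c\kappa f(0),\qquad f(1)=c'\kappa\tilde g(1).$$
A nonzero solution exists exactly when
$$\Phi(\kappa):=\kappa+\arctan(c\kappa)+\arctan(c'\kappa)\in\tfrac\pi2+\pi\mathbb Z.$$
The function $\Phi$ is increasing and concave on $[0,\infty)$, with $\Phi(0)=0$. Hence $\Phi(3/s_1)\le3\Phi(1/s_1)=3\pi/2=\Phi(1/s_2)$. This gives $s_2\le s_1/3$.

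**Step 4: $\ell\ge2$.** Take
$$K=(\pi/2)^\ell T_\ell=\sum_{i\in I}d_i\,\varphi_i\otimes\varphi_i,\qquad d_i=i^{-\ell}.$$
The series converges uniformly. Define
$$F(s)=\sum_{i\in I}\frac{d_i}{s-d_i}.$$

Let $s>0$ differ from all $|d_i|$, and put $\xi=cf(0)$ and $\eta=c'g(0)$. In the basis $(\varphi_i)$, system (5) reads
$$s\hat f_i=d_i(\hat g_i+\sqrt2\,\eta),\qquad s\hat g_i=d_i(\hat f_i+\sqrt2\,\xi).$$
Solving for $\hat f_i\pm\hat g_i$ and evaluating the series at 0 gives
$$\xi/c\pm\eta/c'=2F(\pm s)(\xi\pm\eta).$$
These steps are reversible, and $\xi=\eta=0$ forces $f=g=0$. So $s$ is a singular value exactly when the quadratic form
$$Q_s(\xi,\eta)=\frac{\xi^2}c+\frac{\eta^2}{c'}-F(s)(\xi+\eta)^2-F(-s)(\xi-\eta)^2$$
is degenerate. We draw two conclusions.

First, $s_1\ge1$, by restriction to the Lebesgue parts of the measures. The form $Q_t$ is positive definite for large $t$ and nondegenerate for $t>s_1$. Hence it is positive definite for all $t>s_1$.

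Second, $s_2<1$. Indeed, $F(s)\to-\infty$ as $s\uparrow1$, while
$$F(-1)\le-\frac12+\sum_{i\ge3\text{ odd}}\frac1{i^2-1}=-\frac14.$$
So there is $s_*\in(1/9,1)$ with $F(\pm s_*)<0$. This number is not a singular value for any $c,c'$. Since $s_2$ is continuous in $(c,c')$ and tends to $3^{-\ell}$ as $c,c'\to0$, we always have $s_2<s_*$.

Put $d=(-3)^{-\ell}$. We claim that
$$F(\tau d)\le F(\tau)\qquad\text{for real }\tau\text{ with }1<|\tau|<3^\ell.\tag{6}$$
Grant this, and suppose that $t:=3^\ell s_2>s_1$. Then $1<t<3^\ell$, and $s_2\in(3^{-\ell},1)$ differs from all $|d_i|$. Applying (6) with $\tau=\pm t$ gives
$$Q_{s_2}\bigl(\xi,(-1)^\ell\eta\bigr)\ge Q_t(\xi,\eta).$$
So $Q_{s_2}$ is positive definite, which contradicts its degeneracy. It remains to prove (6).

*Case $\ell=2$.* For $\tau<0$, we have $F(\tau)=-\sum d_i/(|\tau|+d_i)$, and (6) holds term by term. For $\tau>0$, the partial fraction expansion of the tangent gives $F(\tau)=\frac\kappa2\tan\kappa$, where $\kappa=\pi/(2\sqrt\tau)$. For $1<\tau<9$, put $\varepsilon=\pi/2-\kappa\in(0,\pi/3)$. Then (6) says that $3\cot3\varepsilon\le\cot\varepsilon$. This holds because $x\cot x$ decreases on $(0,\pi)$.

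*Case $\ell\ge3$.* With $e_i=d_i/d$, we have
$$F(\tau)-F(\tau d)=\frac1{1-\tau d}+\sum_{|i|\ge3}\frac{d_i}{\tau-d_i}-\sum_{|i|\ge5}\frac{e_i}{\tau-e_i},$$
with sums over $i\in I$. The first term is at least $1/(1+|\tau|/27)\ge27/(28|\tau|)$. For the sums, use $|d_i|\le|i|^{-3}$ and $|e_i|\le27|i|^{-3}$, together with
$$\Bigl|\frac x{\tau-x}\Bigr|\le\frac{|x|}{|\tau|(1-|x|)}\quad(|x|<1),\qquad\sum_{i\ge i_0,\ i\text{ odd}}i^{-3}\le\frac1{4(i_0-1)^2}\quad(i_0=3,5).$$
The absolute values of the two sums add up to at most
$$\frac1{|\tau|}\Bigl(\frac{27}{26}\cdot\frac1{16}+\frac{125}{98}\cdot\frac{27}{64}\Bigr)<\frac2{3|\tau|}.$$
This proves (6). ∎

## 4. Proof of Theorem 3(a)

We treat separately a stretch of runs of length 1 and a single run of any length.

**Lemma 5.** *Let $g,\tilde g$ be positive on $[0,1)$, with $g(y)/(1-y)$ and $\tilde g(y)/(1-y)$ nonincreasing. If $(Y,Y')$ has density proportional to $g(y)T_\ell(y,y')\tilde g(y')$, then $\rho(Y,Y')\le3^{-\ell}$.*

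*Proof.* The operator $T$ maps nonnegative nonincreasing functions to concave nonincreasing functions that vanish at 1. So $T^\ell g/(1-y)$ and $T^\ell\tilde g/(1-y)$ are positive and nondecreasing. Consequently
$$\psi=g/T^\ell\tilde g,\qquad\tilde\psi=\tilde g/T^\ell g$$
are bounded and nonincreasing.

The joint density divided by the square root of the product of its marginals is $\sqrt{\psi(y)}\,T_\ell(y,y')\sqrt{\tilde\psi(y')}$. Hence the conditional expectation operator has singular values $s_i(T_\ell;\psi\,dy,\tilde\psi\,dy)$. The first is 1 and the second is $\rho(Y,Y')$. Apply Proposition 4. ∎

**Lemma 6.** *Let $g,\tilde g$ be smooth, positive, nonincreasing and log-concave on $[0,1)$, and let $k\ge1$. If $(Y,Y')$ has density proportional to $g(y)(1-y-y')^{k-1}\tilde g(y')$ on $\{y,y'>0,\ y+y'<1\}$, then $\rho(Y,Y')\le1/(k+1)$.*

*Proof.* Let $Y_x$ have the conditional law of $Y$ given $Y'=1-x$. Its density on $(0,x)$ is proportional to $g(y)(x-y)^{k-1}$. So $V_x=Y_x/x$ has density proportional to $g(xt)(1-t)^{k-1}$ on $(0,1)$.

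Let $x<x'$. Comparing likelihood ratios gives three facts.

* $Y_x$ is stochastically smaller than $Y_{x'}$.
* $V_{x'}$ is stochastically smaller than $V_x$. Indeed, $g(x't)/g(xt)$ is nonincreasing in $t$, because $g'/g$ is nonpositive and nonincreasing.
* $EV_{x'}\le1/(k+1)$, by comparison with the density $k(1-t)^{k-1}$.

Under the monotone coupling,
$$E|Y_{x'}-Y_x|=x'EV_{x'}-xEV_x\le(x'-x)EV_{x'}\le\frac{x'-x}{k+1}.$$
So the conditional expectation operator $P$ contracts Lipschitz constants by the factor $1/(k+1)$. By symmetry, so does $P^*$.

The passage to $L^2$ is standard (cf. [O]). If $h$ is Lipschitz with mean zero, then $\|(P^*P)^qh\|_2\le(k+1)^{-2q}\operatorname{Lip}(h)$ for all $q$. Thus the spectral measure of $h$ for $P^*P$ is carried by $[0,(k+1)^{-2}]$. Such $h$ are dense among mean-zero functions, and the lemma follows. ∎

*Proof of Theorem 3(a).* Cut $w$ into blocks. Each end run is a block, each interior run of length at least 2 is a block, and each maximal stretch of interior runs of length 1 is a block.

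Consider a block $w_i\cdots w_{j-1}$. Put $Y=X_i$ if it begins with 1, and $Y=1-X_i$ otherwise. Put $Y'=1-X_j$ if it ends with 1, and $Y'=X_j$ otherwise. Integrating out the other coordinates gives a density of the form in Lemma 6 for a run of length $k$. It gives a density of the form in Lemma 5 for a stretch of $\ell$ runs. The factors $g$ and $\tilde g$ come from the parts of $w$ before and after the block.

By the reversal and complement symmetries, it suffices to check the hypotheses on $g$ when the block begins with 1. Then $g=S_v1$, where $v=w_1\cdots w_{i-1}$ is empty or ends in 0. So $g$ is nonincreasing and log-concave, as Lemma 6 requires. If the block is a stretch, then $v=0$ or $v$ ends in $00$. In both cases $g$ is convex with $g(1)=0$. So $g/(1-y)$ is nonincreasing, as Lemma 5 requires.

Multiplying the bounds over all blocks gives the stated inequality. For a single run, Lemma 6 gives $\rho(w)\le1/n$. Equality holds because the minimum and maximum of $n$ independent uniform variables have correlation $1/n$. Finally, $\prod(k+1)\ge1+\sum k=n$, where $k$ ranges over all run lengths. ∎

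## 5. From correlations to pointwise estimates

Let $K_v$ be the kernel of $S_v$. We bound its cross-ratios, that is, its projective diameter in the sense of Birkhoff [B].

**Lemma 7.** *Suppose that the interior runs of $v$ contain at least three letters. Then, for all $x,x',y,y'\in(0,1)$,*
$$0<K_v(x,y)K_v(x',y')\le\bigl(1+41\theta(v)\bigr)K_v(x,y')K_v(x',y).\tag{7}$$

*Proof.* Delete the two end runs of $v$ and one further letter at each end. Call the remaining nonempty word $v^\circ$. Then $v$ contains the factor $ev^\circ e'$, with $e,e'\in\{01,10\}$. A cross-ratio bound is preserved under composition with $S_0$ or $S_1$ on either side. So it suffices to treat the kernel of this factor,
$$K(x,y)=Z(v^\circ)\,E\bigl[K_{e'}(x,X_{\rm last})\,K_e(X_1,y)\bigr],$$
where the expectation refers to the word $v^\circ$. Here $K_{01}(x,y)=\min(x,y)$ and $K_{10}(x,y)=1-\max(x,y)$. In particular, $K>0$.

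Since $K$ is TP$_2$, the cross-ratio $K(x,y)K(x',y')/(K(x,y')K(x',y))$ is at least 1 for $x<x'$, $y<y'$, and it increases when the rectangle is enlarged. Its supremum is therefore its limit as $x,y\to0$ and $x',y'\to1$.

Up to factors depending only on $y$, the function $K_{01}(t,y)$ converges boundedly to $1$ as $y\to0$ and to $t$ as $y\to1$. For $K_{10}$ the corresponding limits are $1-t$ and $1$. So the supremum is $\chi$ or $1/\chi$, where
$$\chi=\frac{E[AB]}{EA\cdot EB},\qquad A\in\{X_1,1-X_1\},\quad B\in\{X_{\rm last},1-X_{\rm last}\}.$$

The variable $A$ is nonnegative with a log-concave density, so $P(A>s+t)\le P(A>s)P(A>t)$. Integrating over $s,t\ge0$ gives $\operatorname{Var}A\le(EA)^2$. The same holds for $B$. Therefore $|\chi-1|\le\rho(v^\circ)$. Since $\rho(v^\circ)\le1/2$, all cross-ratios are at most $1+2\rho(v^\circ)$.

We have $1/(k+1)\le\frac32\gamma(k)$. So by Theorem 3(a), $\rho(v^\circ)$ is at most $9/4$ times the product of $\gamma$ over all runs of $v^\circ$. Deleting one end letter of a word multiplies such a product by at most 3. Hence $\rho(v^\circ)\le\frac{81}4\theta(v)$, which proves (7). ∎

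*Proof of Theorem 3(b).* The density $f_{ij}(y,x)$ is $K_v(x,y)$ times a function of $x$ and a function of $y$. So it also satisfies (7). Integrating over $x',y'$ shows that $f_{ij}/(f_if_j)$ lies between $(1+41\theta(v))^{-1}$ and $1+41\theta(v)$. ∎

In the same way, (7) gives, for any nonzero integrable $f,g\ge0$,
$$\frac{S_vf}{\int S_vf}\le\bigl(1+41\theta(v)\bigr)\frac{S_vg}{\int S_vg}.\tag{8}$$

*Proof of Theorem 1(a) and of the existence of $u_\omega$.* Let $v$ consist of the last $r$ runs of $\omega$ and the letter $e$ preceding them. Then $\theta(v)=\theta_r$. Either $w$ ends in $v$, or $v=ew$.

In the first case $S_w1=S_vf$ for some $f\ge0$. In the second case $S_w1$ is a limit of such functions, since $S_ef\to1$ boundedly when the probability density $f$ concentrates at the point $1-e$.

By (8), any two words $w,w'$ with these last $r$ runs satisfy $u_w\le(1+41\theta_r)u_{w'}$. As $\theta_r\to0$, the densities of the suffixes of $\omega$ converge uniformly. Letting $w'$ run through these suffixes gives (a). ∎

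## 6. The rows of the triangle

Write $w^{[i]}$ for $w$ with its last $i$ letters deleted. Put $M(w)=\max u_w=Z(w^{[1]})/Z(w)$. Then $u_w=M(w)S_{w_N}u_{w^{[1]}}$. For $i\le N$ this gives
$$u_w^{(i)}=\pm M(w)M(w^{[1]})\cdots M(w^{[i-1]})\,u_{w^{[i]}},\tag{9}$$
with a sign determined by the last $i$ letters.

If the last run of $w$ has length $k$, then
$$M(w)\le k+1.\tag{10}$$
Indeed, if that run is $1^k$, then $u_w(x)=x^k\int_0^1g(xt)(1-t)^{k-1}dt$ with $g$ nonincreasing. So $u_w(x)\ge M(w)x^k$, and integration gives (10).

The integral relation preceding (9) passes to uniform limits. Hence it, (9) and (10) also hold for $\omega$, with $M(\omega)=\max u_\omega$.

Given the relative order of $X_1,\dots,X_n$, the variable $X_n$ is a uniform order statistic. This gives the known identity (see [L])
$$u_w(x)=\sum_{j=0}^Nb_j\binom Njx^j(1-x)^{N-j},\qquad b_j=b_j(w).\tag{11}$$

*Proof of Theorem 1(b).* By (1), the second differences of the row of $w$ are, up to sign, the entries of the row of $w^{[2]}$. So the numbers $\Delta_i=|b_{i+1}-2b_i+b_{i-1}|$, $1\le i<N$, form a monotone sequence. Their sum is
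$$D=\frac{n\beta(w^{[2]})}{\beta(w)}=\frac{M(w)M(w^{[1]})}N\le\frac{(\max(k_1,k_2)+1)^2}N.$$
After complementing $w$ if necessary, the sequence is nonincreasing. Then $\Delta_i\le D/i$.

The sequence $\phi(i)=i\log i$, with $\phi(0)=0$, has second differences at least $1/i$. Hence both sequences $D\phi(i)\pm b_i$ are convex. Let $j\ge1$, and let $J$ be binomial with parameters $N$ and $j/N$. By (11) and Jensen's inequality,
$$|u_w(j/N)-b_j|=|Eb_J-b_j|\le D\,E\Bigl[J\log\frac Jj\Bigr]\le D\,\frac{\operatorname{Var}J}j\le D.$$
For $j=0$ the left side vanishes. Finally, $|u_w-u_\omega|\le41(k_1+1)\theta_r$ by (a) and (10). ∎

*Proof of Theorem 1(c).* We may assume $L\ge2$. A binomial variable $J$ with parameters $N,x$ has $E(J)_i=(N)_ix^i$. So (11) is equivalent to the exact formula
$$b_j=H_{N,j}(u_w).$$
We claim that, with $B$ depending only on $L$,
$$|u_w^{(i)}(0)-u_\omega^{(i)}(0)|\le B^{i+1}\theta_r\qquad(0\le i\le N).\tag{12}$$

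Each of the $i+1$ factors in (9) is at most $L+1$. Suppose first that $i\le r-4$. For $l\le i$, part (a) applies to $w^{[l]}$ and $\omega^{[l]}$, with a product $\theta$ that is at most $(L+1)^l\theta_r$. So corresponding factors in (9) differ by at most $41(L+1)^{i+1}\theta_r$, and the signs agree. This gives (12). If $i>r-4$, then $\theta_r\ge(L+1)^{-i-2}$, and (12) follows from the trivial bound $2(L+1)^{i+1}$.

Put $k=k_1$. Both $u_w$ and $u_\omega$ vanish to order $k$ at 0. So $b_j=H_{N,j}(u_\omega)=0$ for $j<k$. For $k\le i\le j$ we have $(j)_i/(N)_i\le(j)_k/(N)_k$. Therefore
$$|b_j-H_{N,j}(u_\omega)|\le Be^B\,\theta_r\,\frac{(j)_k}{(N)_k}.$$

By (1), the row $(b_j)$ is obtained by taking partial sums $k$ times from a nonincreasing sequence. The same operation turns the constant sequence 1 into $\binom jk$. Taking partial sums preserves monotonicity of ratios, so $b_j/\binom jk$ is nonincreasing for $j\ge k$. Also $b_N\ge1$, as it is the largest entry of a row with mean 1. Hence $b_j\ge(j)_k/(N)_k$, which proves (c). ∎

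## 7. Proof of Theorem 2

Put $S=S_{p'}$ and $\omega=\cdots p'p'$. Appending $p'$ does not change $\omega$. So $Su=\lambda^{-m}u$ for some $\lambda>0$. Differentiating or integrating $m$ times shows that $f$ solves (3) exactly when $f=\Lambda Sf$.

The adjoint $S^*$ is the operator of the reversed complement of $p'$. So it too has a positive eigenfunction $u^*$. Pairing with $u$ shows that its eigenvalue is also $\lambda^{-m}$.

Apply (8) with $v=(p')^q$, for which $\theta(v)=O(\Theta^{-q})$, comparing a nonzero $f\ge0$ with $u$. We find that $S^qf$ is a scalar multiple of $u\cdot(1+O(\Theta^{-q}))$. Pairing with $u^*$ identifies the scalar:
$$S^qf=\lambda^{-mq}\,\frac{\langle f,u^*\rangle}{\langle u,u^*\rangle}\,u\cdot\bigl(1+O(\Theta^{-q})\bigr).\tag{13}$$

(a) An eigenfunction $f$ with $\Lambda\ne\lambda^m$ satisfies $\langle f,u^*\rangle=0$. Apply (13) to the positive and negative parts of its real and imaginary parts. The main terms cancel, so $\Lambda^{-q}f=S^qf=O((\lambda^m\Theta)^{-q})$. Hence $|\Lambda|\ge\Theta\lambda^m$.

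(b) Write $N=qm+a$, so that $w=p_1\cdots p_a(p')^q$. Taking $f=S_{p_1\cdots p_a}1$ in (13) and integrating gives
$$Z(w)=C\lambda^{-n}\bigl(1+O(\Theta^{-q})\bigr).$$
Now $\sharp(w,j+1)=(n-1)!\,Z(w)\,b_j(w)$, and Theorem 1(c) applies with $\theta_r=O(\Theta^{-q})$.

(c) By (9) and (10), $|u^{(i)}|\le(m+1)^{i+1}$ on $[0,1]$. So $u$ is entire, and the terms of $H_{N,j}(u)$ with $i>N/4$ contribute less than any power of $1/N$. For $1\le i\le N/4$,
$$\frac{(j)_i}{(N)_i}=P_i(1/N),\qquad P_i(\varepsilon)=\prod_{l=0}^{i-1}\frac{x-l\varepsilon}{1-l\varepsilon}=x^i-\binom i2x^{i-1}(1-x)\,\varepsilon+\cdots.$$
The function $P_i$ is analytic and bounded by $3^i$ on $|\varepsilon|\le1/(2i)$. By Cauchy's estimates, its coefficient of $\varepsilon^s$ is at most $3^i(2i)^s$ in absolute value. Its Taylor remainder of order $s$ at $1/N$ is at most $2\cdot3^i(2i/N)^s$. These bounds are summable against $|u^{(i)}(0)|/i!$. Summing over $i$ gives the expansion to every order, uniformly in $j$, with the two leading terms stated. ∎

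## 8. Sharpness

**The base 3.** For $p=10$, the first two eigenvalues of (3) are $(\pi/2)^2$ and $(3\pi/2)^2$. So equality holds in Theorem 2(a).

For an alternating word $w$ of length $n-1$, (4) gives $Z(w)=2(2/\pi)^{n+1}\sum_{i\in I}i^{-n-1}$. Hence
$$M(w)=\frac\pi2\Bigl(1+\frac43(-3)^{-n}+O(5^{-n})\Bigr),$$
whereas $M(\omega)=\pi/2$ for alternating $\omega$. So the error in Theorem 1(a) has exact order $3^{-n}$. Taking $j=N$ in these formulas shows the same for Theorems 1(c) and 2(b). Section 5 bounds this error first by a cross-ratio and then by $2\rho(v^\circ)$. Therefore both parts of Theorem 3 are also sharp, up to a constant factor, for alternating words.

**Long runs.** Theorem 3(a) is an equality for a single run. For $v=01^k0$ with $k\ge3$, the variables $A$ and $B$ in Lemma 7 are the two outer spacings of $k-1$ uniform points. So $\chi=k/(k+1)$, and the supremum of the cross-ratios is $1+1/k$. Thus the error in Theorem 3(b) has exact order $1/k$.

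**The term $1/N$.** By Theorems 1(c) and 2(c), the prefixes of any nonconstant periodic word satisfy
$$b_j(w)-u(x)=-\frac{x(1-x)}{2N}u''(x)+O(N^{-2}),\qquad x=j/N.$$
By (9), $u''$ has no zero in $(0,1)$. So the order $1/N$ in Theorem 1(b) is attained for every such word.
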